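\documentclass{tac}

\usepackage{amsmath,amssymb,amsfonts}

\title{The Equational Metalogic\\ of Finite Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\copyrightyear{2026}

\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Stone}{\mathbf{Stone}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\mes}{\mathcal{S}}
\newcommand{\code}[1]{\lceil #1\rceil}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\setof}[1]{\{\,#1\,\}}

\begin{document}

\maketitle

\begin{abstract}
Over Stone spaces, Fiore's Equational Metalogic is a calculus for the
equations of finite algebras. We identify it with the proof scheme for
pseudoidentities of Almeida and Kl\'{\i}ma, whose conjectured completeness
has remained open for semigroups and monoids. We refute the conjecture,
already for ordinary identities: nine identities between words imply a tenth
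in every finite semigroup, and no derivation of any transfinite length proves
this. In particular, a fully invariant closed congruence on a finitely
generated free profinite semigroup need not be profinite. We then construct a
finite set of identities from which derivability is $\Pi^1_1$-complete,
although validity is $\Pi^0_1$. On the positive side, one further rule,
expressed by double dualization, gives a complete calculus. For semigroups
and monoids, the original rules are complete whenever the axioms define a
locally finite pseudovariety.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Background}

By the completeness theorem of~\cite{Birkhoff1935}, an identity that holds in
all models of a set of identities can be obtained from that set by
substitution and replacement. This paper is about the corresponding question
for \emph{finite} models.

The main source of the question is the theory of finite semigroups and
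monoids. Their pseudovarieties, the classes closed under finite products,
subalgebras, and quotients, classify the varieties of regular
languages~\cite{Eilenberg1976}. By~\cite{Reiterman1982}, pseudovarieties are
exactly the classes defined by \emph{pseudoidentities}, that is, by equations
between elements of free profinite algebras. The variety theorem thus has a
satisfactory finite counterpart, which extends to monads~\cite{CAMU2016}.

The completeness theorem is harder to transfer. Consequence between
identities over finite semigroups is undecidable~\cite{ABR1992}. Since its
complement is recursively enumerable, it has no effective finitary
axiomatization. A complete calculus needs some infinitary rule, and the
natural candidate is passage to the limit.

\subsection*{Developments}

A calculus of this kind arises from two independent lines of work.

The first is the Equational Metalogic~(EML) of~\cite{Fiore2013}, developed
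with Hur. This is a sound deductive system attached to any Monadic Equational
System~(MES). Its completeness is left to be decided for each base category
and monad, and has been obtained for first-order and nominal
algebra~\cite{FioreHur2011} and for second-order algebra~\cite{FioreHur2010}.
When the base is the category of Stone spaces, the local-character rule of
EML is a rule for taking limits.

The second is the proof scheme of~\cite{AK2018}. One starts with the
instances of the axioms and alternates transitive closure and topological
closure transfinitely. Almeida and Kl\'{\i}ma proved the scheme complete in
many cases, among them for axioms defining pseudovarieties of groups, of
completely simple semigroups, or of commutative monoids. They observed that it
appears to cover the proofs in the literature, and conjectured that it is
always complete. In~\cite{AK2020} they found a counterexample among unary
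algebras. They left open the case of semigroups, in the following form: is
every fully invariant closed congruence on a relatively free profinite
semigroup profinite? The special case in which the conclusion is an ordinary
identity is singled out in~\cite[Section~5]{AK2018}.

Complete descriptions of consequence are available in other terms: by a
closure operator~\cite[Section~3.8]{Almeida1995}, and by a calculus whose
equations are filters of quotients~\cite{MiliusUrbat2019}. They do not decide
whether equational reasoning with limits suffices.

\subsection*{Contribution}

In Section~\ref{sec:profinite} we show that the two calculi above derive the
same pseudoidentities. Our main result is the following.

\begin{theorem}\label{thm:main}
Let derivability refer to EML over the pseudovariety of all finite
semigroups, or of all finite monoids, or more generally over any
pseudovariety of semigroups or monoids that contains the
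$\mathcal R$-trivial ones.
\begin{enumerate}
\item
There are nine identities between words, and a tenth that holds in every
finite semigroup satisfying the nine but is not derivable from them.
\item
There are a finite set $E$ of identities between words and a computable
sequence of such identities, all true in every finite semigroup satisfying
$E$, for which the indices of those derivable from $E$ form a
$\Pi^1_1$-complete set.
\end{enumerate}
\end{theorem}

The first part (Theorem~\ref{thm:incomplete}) refutes the conjecture for
semigroups and monoids, together with the special case just mentioned. The
second part (Theorem~\ref{thm:complexity}) gives the greatest complexity that
derivability can have over all finite semigroups. It implies that no
computable ordinal bounds the length of the derivations needed from one fixed
finite set of identities.

The obstruction is the one used in~\cite{AK2020}: a closed equivalence
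relation can glue a Cantor set into an arc, and finite quotients collapse
arcs. Two difficulties arise in producing an arc from identities. The first is
that an identity applies under every substitution and in every context, and so
also inside the words meant to represent the points of the arc.
Section~\ref{sec:stacks} handles this by storing data in cube-free words, with
a decoding that is continuous and invariant on \emph{all} words, well formed or
not. Encoding computations in words that avoid patterns is a classical
technique, see~\cite{Murskii1968} and~\cite{KS1995}; what is needed here in
addition is control of limits. The second difficulty is that finitely many
identities between finite words must make the subdivisions of the arc
arbitrarily fine without contracting any of them. This is arranged in
Section~\ref{sec:incompleteness}. In Section~\ref{sec:complexity} we contract
a prescribed open part of the arc, and show that the endpoints become
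derivably equal precisely when the remaining part is countable.

Section~\ref{sec:completeness} contains two completeness theorems. The first
holds for every finite signature: EML becomes complete if derived equations
may be added modulo~$2$ before taking a limit. The second states that, for
semigroups and monoids, EML itself is complete for axioms that define a locally
finite pseudovariety. This answers, for these algebras, another question raised
in~\cite[Section~5]{AK2018}.

\section{Profinite equational systems}
\label{sec:profinite}

We spell out the instance of~\cite{Fiore2013} that concerns finite algebras,
and compute its derivability relation. For basic facts on profinite algebras
see~\cite{Almeida1995} and~\cite{RhodesSteinberg2009}.

\subsection*{Models}

Fix a finite signature of finitary operations and a pseudovariety $\U$ of
algebras for it. Finite algebras carry the discrete topology, and a
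\emph{pro-$\U$ algebra} is an inverse limit of members of $\U$. For a Stone
space $A$, let $TA$ be the free pro-$\U$ algebra on $A$. A continuous map
$a:A\to X$ to a pro-$\U$ algebra extends uniquely to a continuous homomorphism
$\ol a:TA\to X$. The subalgebra generated by $A$ is dense in $TA$, and every
continuous map from $TA$ to a finite set factors through a continuous
homomorphism onto a member of $\U$.

This construction gives a monad $\mathbb T$ on the category $\Stone$ of Stone
spaces. An \emph{equation} of arity $A$ and coarity $C$ is a pair of continuous
maps $u\equiv v:C\to TA$. It is a \emph{pseudoidentity} if $C=1$ and $A$ is
finite, and an \emph{identity} if moreover both sides are given by terms.
Throughout, $E$ denotes a set of pseudoidentities, and a \emph{finite model}
of $E$ is a member of $\U$ satisfying them.

As $\Stone$ has small products and coproducts, these data form a MES
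\[
\mes=(\Set,\Stone,\mathbb T,E)
\]
in the sense of~\cite[Section~5]{Fiore2013}. An $\mes$-algebra is an
Eilenberg-Moore algebra $(X,s)$ satisfying $E$, where $(X,s)$ satisfies
$u\equiv v:C\to TA$ if $s\circ Ta\circ u=s\circ Ta\circ v$ for all continuous
$a:A\to X$.

\begin{proposition}\label{prop:models}
An equation is satisfied by all $\mes$-algebras iff it is satisfied by all
finite models of $E$.
\end{proposition}
\proof
Finite models are $\mes$-algebras. Conversely, the structure map of an
$\mes$-algebra $X$ exhibits it as a zero-dimensional Hausdorff quotient of the
profinite algebra $TX$. Every such quotient is
profinite~\cite[Theorem~4.3]{Gehrke2016}. The finite continuous quotients of
$X$ therefore separate its points. They lie in $\U$, and they satisfy $E$
because an assignment of finitely many variables lifts along a surjection.
\endproof

We call such equations \emph{valid}.

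\subsection*{Derivations}

We write $E\vdash u\equiv v$ for derivability in EML. The rules are
reflexivity, symmetry, transitivity, the axioms $E$, and the following
three~\cite[Section~7]{Fiore2013}.
\[
\s{Comp}\ \
\frac{u_1\equiv v_1:C\to TB\qquad u_2\equiv v_2:B\to TA}
     {\ol{u_2}\circ u_1\equiv\ol{v_2}\circ v_1:C\to TA}
\]
\[
\s{Ext}\ \
\frac{u\equiv v:C\to TA}
     {\langle V\rangle u\equiv\langle V\rangle v:V\cdot C\to T(V\cdot A)}
\qquad
\s{Local}\ \
\frac{u\circ e_i\equiv v\circ e_i:C_i\to TA\quad(i\in I)}
     {u\equiv v:C\to TA}
\]
In $\s{Ext}$, $V$ is a set, $V\cdot C$ is the coproduct of $V$ copies of $C$,
and $\langle V\rangle u$ is determined on the coproduct injections by
$\langle V\rangle u\circ\iota_j=T\iota_j\circ u$. In $\s{Local}$, the family
$\setof{e_i:C_i\to C}_{i\in I}$ is jointly epi. In $\Stone$ this means that
the images of the $e_i$ have dense union, since otherwise a nonempty clopen set
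misses them all.

\begin{definition}
A \emph{context} on $TA$ is a map $c=t(-,w_1,\ldots,w_n)$, where the $w_i$
belong to $TA$ and $t$ is a term whose first variable occurs exactly once. An
\emph{instance} of $E$ in $TA$ is a pair
\[
\big(\,c(\ol\varphi(l))\,,\,c(\ol\varphi(r))\,\big)
\]
with $(l\equiv r:1\to TB)\in E$, $\varphi:B\to TA$, and $c$ a context. We let
$\theta_A$ be the least closed equivalence relation on $TA$ that contains all
instances.
\end{definition}

Contexts and continuous homomorphisms send instances to instances, and inverse
images of closed equivalence relations under continuous maps are closed
equivalence relations. Hence $\theta_A$ is a congruence, and every continuous
homomorphism $TB\to TA$ maps $\theta_B$ into $\theta_A$. In particular,
$\theta_A$ is fully invariant.

The relation $\theta_A$ is the union of the following \emph{stages}. Let
$\theta_A^0$ be the least closed reflexive symmetric relation containing the
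instances. Let $\theta_A^{\gamma+1}$ be the topological closure of the
transitive closure of $\theta_A^\gamma$, and at limit ordinals take the
topological closure of the union. For finite $A$, it follows that $\theta_A$ is
the set of pseudoidentities provable from $E$ in the sense
of~\cite[Section~3]{AK2018}. Contexts there may have several holes, which does
not affect the result because $\theta_A$ is a congruence.

\begin{proposition}\label{prop:eml}
$E\vdash u\equiv v:C\to TA$ iff $(u(p),v(p))\in\theta_A$ for all $p\in C$.
\end{proposition}
\proof
($\Rightarrow$) We check that each rule preserves the condition on the right.
This is clear for the equality rules and the axioms, and it holds for
$\s{Local}$ because $\theta_A$ is closed. For $\s{Ext}$, the condition holds on
each summand because $T\iota_j$ is a continuous homomorphism, and the summands
have dense union. For $\s{Comp}$, the set of $w\in TB$ with
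$(\ol{u_2}(w),\ol{v_2}(w))\in\theta_A$ is a closed subalgebra containing the
generators, and so is all of $TB$. Therefore
\[
\ol{u_2}(u_1(p))\ \mathrel{\theta_A}\ \ol{u_2}(v_1(p))
\ \mathrel{\theta_A}\ \ol{v_2}(v_1(p))\enspace.
\]

($\Leftarrow$) Let $D$ be the equivalence relation consisting of the pairs
$(a,b)$ for which $a\equiv b:1\to TA$ is derivable. By $\s{Comp}$, it contains
the pairs $(\ol\varphi(l),\ol\varphi(r))$ for $(l\equiv r)\in E$. If
$(a,b)\in D$, then the maps $n+1\to TA$ given by $(a,w_1,\ldots,w_n)$ and
$(b,w_1,\ldots,w_n)$ are derivably equal by $\s{Local}$. Applying $\s{Comp}$
with a term $t:1\to T(n+1)$ shows that $D$ is preserved by contexts. So $D$
contains all instances.

The topological closure $D'$ of $D$ is a Stone space in which the points of $D$
form a jointly epi family. By $\s{Local}$, the two projections $D'\to TA$ are
derivably equal. By $\s{Comp}$, so are their values at any point. Thus $D$ is
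closed, and $\theta_A\subseteq D$. To conclude, apply $\s{Local}$ to the family
of all points of $C$.
\endproof

\section{Stack systems}
\label{sec:stacks}

We introduce a small language of equations between tuples of stacks and
translate it into identities between words. The main result of the section
(Theorem~\ref{thm:transfer}) is that its continuous models are respected by
every derivation from the translated identities.

From here to the end of Section~\ref{sec:complexity}, $\U$ is a pseudovariety
of semigroups or of monoids that contains all the finite $\mathcal R$-trivial
ones. Recall that these are the ones in which $stu=s$ implies $st=s$.

\subsection*{Rules and models}

Let $\Gamma=\{0,\ldots,g\}$ with $g\geq1$, and write $\eps$ for the empty word.
Give the set $\Gamma^\infty=\Gamma^*\cup\Gamma^\omega$ the metric in which
distinct words are at distance $2^{-n}$, for $n$ the length of their longest
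common prefix. This space is compact and its finite words are isolated. We
extend concatenation by setting $\xi\zeta=\xi$ whenever $\xi$ is infinite.

\begin{definition}
A \emph{stack term} is an expression $w$, $xw$, $yw$, or $zw$, where
$w\in\Gamma^*$ and $x,y,z$ are variables. A \emph{stack rule}
$\vec s\equiv\vec t$ is a pair of quadruples of stack terms that contain the
same variables, with their first occurrences in the same order. A \emph{stack
system} is a finite set of stack rules.

A \emph{model} of a stack system is a continuous map
$F:(\Gamma^\infty)^4\to\mathbb R$ such that $F(\vec s\,)=F(\vec t\,)$ for each
of its rules and all values of the variables in $\Gamma^\infty$.
\end{definition}

\subsection*{Codes}

Let $\Delta=\Gamma\cup\{\s o,\s q\}$ for two new letters $\s o$ and $\s q$. To
each stack term $t$ we assign a nonempty word $\code t$ over
$\Delta\cup\{x,y,z\}$. A variable is assigned itself, and
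\[
\code\eps=\s o\s q\enspace,\qquad
\code{t\,i}=\code t\;i\;\code t\;\s q\;\code t\qquad(i\in\Gamma)\enspace.
\]
The words $\code w$ with $w\in\Gamma^*$ are called \emph{codes}. They are
Toeplitz words of a familiar kind, compare~\cite{FiciShallit2022}.

Let $w=i_1\cdots i_n$ and put $i_0=\s o$. By induction on $n$, the word
$\code w$ has length $3^{n+1}-1$ and, with positions numbered from $1$,
\begin{equation}\label{eq:letters}
\text{its letter at position $3^jk$ is }
\begin{cases}
i_j&\text{if }k\equiv1\pmod3\enspace,\\
\s q&\text{if }k\equiv2\pmod3\enspace.
\end{cases}
\end{equation}
In particular, $\code v$ is a prefix of $\code w$ iff $v$ is a prefix of $w$.

\begin{lemma}\label{lem:cubefree}
No code has a factor $Z^3$ with $Z$ nonempty.
\end{lemma}
\proof
Suppose otherwise, and write $|Z|=3^jk$ with $k$ prime to $3$. The first copy
of $Z$ contains a position $p$ divisible by $3^j$. The positions $p$, $p+|Z|$,
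and $p+2|Z|$ carry the same letter, and their quotients by $3^j$ represent all
three residues modulo $3$. By~(\ref{eq:letters}) this gives $i_j=\s q$, which
is false.
\endproof

\begin{definition}
The \emph{decoding} $d:\Delta^*\to\Gamma^\infty$ is defined as follows. If
$X=\code w$, then $d(X)=w$. If $X$ is not a code, then $d(X)=w0^\omega$, where
$\code w$ is the longest code that is a prefix of $X$, and $w=\eps$ if there is
no such code.
\end{definition}

\begin{lemma}\label{lem:decoding}
Let $X,Y,Y',Z\in\Delta^*$.
\begin{enumerate}
\item\label{dec:push}
$d(X\,i\,X\,\s q\,X)=d(X)\,i$ for all $i\in\Gamma$.
\item\label{dec:cube}
If $Z$ is nonempty, then $d(XZ^3Y)=d(XZ^3Y')$.
\item\label{dec:cont}
If $|X|=3^{n+1}$, then $d(X)$ and $d(XY)$ are at distance at most $2^{-n}$.
\end{enumerate}
\end{lemma}
\proof
(\ref{dec:push}) This holds by definition if $X$ is a code. Suppose that it is
not, so that $d(X)\,i=d(X)$, and put $X'=XiX\s qX$. It suffices to show that
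every code that is a prefix of $X'$ is a prefix of $X$. For then $X'$ is not a
code and $d(X')=d(X)$.

Assume, to the contrary, that $\code{i_1\cdots i_n}$ is a prefix of $X'$
containing the position $p=|X|+1$. Write $p=3^jk$ with $k$ prime to $3$, so
that $j\leq n$. The letter at $p$ is $i\in\Gamma$. By~(\ref{eq:letters}), it
follows that $j\geq1$ and $k\equiv1\pmod3$. If $k=1$, then
$X=\code{i_1\cdots i_{j-1}}$, which was excluded. Hence $3^j\leq|X|$.

Consider the position $p+3^j=3^j(k+1)$. It lies in $\code{i_1\cdots i_n}$,
since $k<3^{n+1-j}$ and $k+1$ is not divisible by $3$. By~(\ref{eq:letters}),
it carries $\s q$. But it is also position $3^j$ of the second copy of $X$, so
it carries $i_j$. This is a contradiction.

(\ref{dec:cube}) By Lemma~\ref{lem:cubefree}, a code that is a prefix of either
word is a proper prefix of $XZ^3$. So neither word is a code, and the same
codes are prefixes of both.

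(\ref{dec:cont}) If $X$ begins with some $\code v$ with $|v|=n$, then both
$d(X)$ and $d(XY)$ begin with $v$. Otherwise, every code that is a prefix of
$XY$ is a proper prefix of $X$, and $d(X)=d(XY)$.
\endproof

\subsection*{Translation into identities}

Enumerate $\Delta$ as $c_1,\ldots,c_m$, take a new letter $\#$, and put
\[
A=\Delta\cup\{\#\}\enspace,\qquad B=A\cup\{x,y,z\}\enspace,\qquad
N=m+8\enspace,\qquad M=N+1\enspace.
\]
Let $H=\#\#\#\,c_1\#\,c_2\#\cdots c_m\#$. For a quadruple
$\vec t=(t_0,t_1,t_2,t_3)$ of stack terms, define the word
\[
W(\vec t\,)=
H\,(c_1\cdots c_m)^M\,\code{t_0}^M\code{t_1}^M\code{t_2}^M\code{t_3}^M\,
\#\code{t_0}\#\code{t_1}\#\code{t_2}\#\code{t_3}\#
\]
over $B$. The letter $\#$ occurs in it exactly $N$ times, and every other
letter that occurs does so more than $N$ times.

\begin{definition}
The \emph{translation} of a stack system $\mathfrak S$ is the finite set of
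identities
\[
E_{\mathfrak S}=
\setof{W(\vec s\,)\equiv W(\vec t\,):1\to TB\ \mid\
(\vec s\equiv\vec t\,)\in\mathfrak S}\enspace.
\]
\end{definition}

All the letters of $B$, including those of $A$, are variables of these
identities.

\begin{remark}\label{rem:ground}
Suppose that $\vec v\equiv\vec w$ results from a rule of $\mathfrak S$ by
giving the variables values in $\Gamma^*$. Then $W(\vec v)\equiv W(\vec w)$
results from the translated rule by substituting the codes of these values and
fixing the letters of $A$. So it is derivable from $E_{\mathfrak S}$, and it
holds in every semigroup that satisfies $E_{\mathfrak S}$.
\end{remark}

\begin{theorem}\label{thm:transfer}
Let $F$ be a model of a stack system $\mathfrak S$, and let
$\vec v,\vec w\in(\Gamma^*)^4$. If
$E_{\mathfrak S}\vdash W(\vec v)\equiv W(\vec w):1\to TA$, then
$F(\vec v)=F(\vec w)$.
\end{theorem}
\proof
Call a word over $A$ a \emph{frame} if it has the form
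\begin{equation}\label{eq:frame}
G\;H\;G'\;\#X_0\#X_1\#X_2\#X_3\#\;G''
\end{equation}
with $G,G',G'',X_0,\ldots,X_3\in\Delta^*$. A frame has exactly $N$ occurrences
of $\#$, so this decomposition is unique. Define $f:A^*\to\mathbb R$ to be
$F(dX_0,dX_1,dX_2,dX_3)$ on the frame~(\ref{eq:frame}), and $0$ on words that
are not frames. Then $f(W(\vec v))=F(\vec v)$ for $\vec v\in(\Gamma^*)^4$.

\smallskip\noindent\emph{Invariance.}
Let $l=W(\vec s\,)$ and $r=W(\vec t\,)$ for a rule $\vec s\equiv\vec t$ of
$\mathfrak S$. We claim that
\begin{equation}\label{eq:invariance}
f(P\,\varphi(l)\,P')=f(P\,\varphi(r)\,P')
\end{equation}
for all $P,P'\in A^*$ and all monoid homomorphisms $\varphi:B^*\to A^*$, which
may erase letters. If neither argument is a frame there is nothing to prove. By
symmetry, assume that $P\varphi(l)P'$ is a frame. The same letters occur in $l$
and $r$. Counting occurrences of $\#$ shows that $\varphi$ maps each of them
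other than $\#$ into $\Delta^*$, and that $\varphi(\#)$ contains $\#$ at most
once.

Suppose first that $\varphi(\#)=Y\#Y'$. Then the $N$ copies of $\varphi(\#)$
account for all occurrences of $\#$ in the frame, and $P,P'\in\Delta^*$. The
first two occurrences are adjacent, so $Y'Y$ is empty and $\varphi(\#)=\#$.
Comparing the rest of $\varphi(H)$ with $H$ gives $\varphi(c_j)=c_j$ for all
$j$. Hence $P\varphi(r)P'$ is a frame too, and the components $X_j$ of the two
frames are $\varphi\code{s_j}$ and $\varphi\code{t_j}$. By
Lemma~\ref{lem:decoding}\,(\ref{dec:push}) and induction on stack terms, their
decodings are the values of $s_j$ and $t_j$ when each variable $\xi$ of the
rule is assigned $d(\varphi(\xi))$. As $F$ is a model, (\ref{eq:invariance})
follows.

Suppose next that $\varphi(\#)\in\Delta^*$, so that
$\varphi(l),\varphi(r)\in\Delta^*$. If one of these words is empty then so is
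the other, and we are done. Otherwise they have a common prefix that ends in a
nonempty cube:
\begin{itemize}
\item
if $\#$ is not erased, take $\varphi(\#)^3$;
\item
if some $c_j$ is not erased, take $\varphi(H)\,\varphi(c_1\cdots c_m)^3$;
\item
if all letters of $A$ are erased, take $\varphi(\xi)^3$, where $\xi$ is the
first variable of $\vec s$ that is not erased. By the definition of a stack
rule, $\xi$ is also the first such variable of $\vec t$.
\end{itemize}
In particular $|\varphi(l)|\geq3$. The displayed occurrence of $\varphi(l)$
therefore lies outside $H$, within one of $G,G',G'',X_0,\ldots,X_3$. Replacing
it by $\varphi(r)$ gives a frame again, and by
Lemma~\ref{lem:decoding}\,(\ref{dec:cube}) changes none of the $dX_j$. This
proves~(\ref{eq:invariance}).

\smallskip\noindent\emph{Continuity.}
For $P\in A^*$, obtain $\rho_n(P)$ by deleting everything after the $(N+1)$-th
occurrence of $\#$, if there is one, and keeping only the first $3^{n+1}$
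letters of each maximal factor in $\Delta^*$. The word $\rho_n(P)$ is a frame
iff $P$ is. By Lemma~\ref{lem:decoding}\,(\ref{dec:cont}) and the uniform
continuity of $F$, the functions $f\circ\rho_n$ converge uniformly to $f$.

The map $\rho_n$ has finite image. For $a\in A$, the word $\rho_n(Pa)$ equals
$\rho_n(\rho_n(P)a)$ and has $\rho_n(P)$ as a prefix. So $\rho_n$ is computed
by a finite automaton whose states are ordered by the prefix relation and whose
transitions never decrease the state. Its transition monoid is
$\mathcal R$-trivial: if $stu=s$, then $ps\leq pst\leq pstu=ps$ for every state
$p$. Thus $f\circ\rho_n$, restricted to nonempty words in the semigroup case,
factors through a homomorphism to a member of $\U$. It therefore extends
continuously to $TA$. As words are dense in $TA$, these extensions converge
uniformly to a continuous extension $\widehat f:TA\to\mathbb R$ of $f$.

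\smallskip\noindent\emph{Conclusion.}
Since $l$ and $r$ are words and multiplication is continuous, every instance of
$E_{\mathfrak S}$ in $TA$ is a limit of pairs of the kind considered
in~(\ref{eq:invariance}). So the kernel of $\widehat f$ is a closed equivalence
relation containing all instances, and it contains $\theta_A$. The theorem
follows from Proposition~\ref{prop:eml}.
\endproof

\section{Incompleteness}
\label{sec:incompleteness}

We describe a stack system with a model in the unit interval whose two
endpoints cannot be separated in a finite semigroup.

\subsection*{The interval system}

Choose distinct words $\s L,\s R,\s C,\s D\in\Gamma^*$ to serve as names. For a
name $\s P$, we write $\s P(t_1,t_2,t_3)$ for the quadruple
$(\s P,t_1,t_2,t_3)$, with omitted arguments understood to be $\eps$. In
identities, the same notation stands for the word $W(\s P,t_1,t_2,t_3)$.

\begin{definition}
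The \emph{interval system} $\mathfrak I$ has the following rules.
\begin{gather}
\s L(x0)\equiv\s L(x)\qquad
\s R(xg)\equiv\s R(x)\qquad
\s R(xi)\equiv\s L(x(i{+}1))\quad(0\leq i<g)
\label{eq:glue}\\
\s L(x)\equiv\s D(x,x,\eps)\qquad
\s D(x,yi,z)\equiv\s D(x,y,z0)\quad(i\in\Gamma)
\label{eq:left}\\
\s R(x)\equiv\s C(x,\eps)\qquad
\s C(x,z)\equiv\s C(x,z0)\qquad
\s C(x,z)\equiv\s D(x,x,z0)
\label{eq:right}
\end{gather}
\end{definition}

One should read $\s L(w)$ and $\s R(w)$ as the endpoints of the interval of
reals whose expansion in base $g+1$ begins with $w$. The rules~(\ref{eq:glue})
say that this interval consists of its $g+1$ parts joined end to end, as in the
self-similar description of the unit interval in~\cite{Freyd2008}. The other
rules attach a counter to each endpoint. Indeed, by Remark~\ref{rem:ground},
finite equational reasoning from the translations of~(\ref{eq:left})
and~(\ref{eq:right}) gives, for all $w\in\Gamma^*$,
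\begin{equation}\label{eq:counters}
\s L(w)\equiv\s D(w,\eps,0^{|w|})
\qquad\text{and}\qquad
\s R(w)\equiv\s D(w,\eps,0^{n})\quad(n>|w|)\enspace.
\end{equation}

\begin{lemma}\label{lem:valid}
Every finite semigroup that satisfies $E_{\mathfrak I}$ satisfies
$\s L(w)\equiv\s R(w)$ for all $w\in\Gamma^*$.
\end{lemma}
\proof
Let $h$ be a homomorphism from $A^+$ to such a semigroup. Each term of the
sequence $h\code{0^n}$ is obtained from the preceding one by the map
$s\mapsto s\,h(0)\,s\,h(\s q)\,s$. So there are $n_0$ and $p\geq1$ with
\begin{equation}\label{eq:periodic}
h\code{0^n}=h\code{0^{n+p}}\qquad(n\geq n_0)\enspace.
\end{equation}
The value $h(W(\vec v))$ depends on $\vec v$ only through the $h\code{v_j}$.
Hence~(\ref{eq:counters}) gives $h\s L(w)=h\s R(w)$ whenever $|w|\geq n_0$. If
this equality holds for $w0,\ldots,wg$, then by~(\ref{eq:glue})
\[
h\s L(w)=h\s L(w0)=h\s R(w0)=h\s L(w1)=\cdots=h\s R(wg)=h\s R(w)\enspace.
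\]
Downward induction on $|w|$ completes the proof.
\endproof

\subsection*{Models from measures}

Let $\nu$ be an atomless Borel probability measure on $\Gamma^\omega$, and
order $\Gamma^\omega$ lexicographically. For $x\in\Gamma^\infty$, put
\[
\alpha(x)=\nu\setof{\zeta\mid\zeta\leq x0^\omega}\enspace,\qquad
\beta(x)=\nu\setof{\zeta\mid\zeta\leq xg^\omega}\enspace.
\]
As $\nu$ has no atoms, $\alpha$ and $\beta$ are continuous. They agree on
infinite words, and $\beta(x)-\alpha(x)=\nu(x\Gamma^\omega)$ for finite $x$.

Call a set $Q\subseteq(\Gamma^*)^4$ \emph{thin} if, for each $x$, it has only
finitely many members $(p,x,y,z)$. For such a set, define a function on
$(\Gamma^\infty)^4$ by
\[
F_{\nu,Q}(p,x,y,z)=
\begin{cases}
\alpha(x)&\text{if }(p,x,y,z)\in Q\enspace,\\
\beta(x)&\text{otherwise}\enspace.
\end{cases}
\]

\begin{lemma}\label{lem:model}
The function $F_{\nu,Q}$ is continuous for every thin $Q$. It is a model of
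$\mathfrak I$ when $Q$ is the set
\[
Q_0=\setof{\s L(x)\mid x\in\Gamma^*}\ \cup\
\setof{\s D(x,y,z)\mid x,y,z\in\Gamma^*,\ |y|+|z|=|x|}\enspace.
\]
\end{lemma}
\proof
For finite $x$, the quadruples with second component $x$ form an open set, on
which the function is constant apart from finitely many isolated points. At a
point with $x$ infinite, continuity follows from that of $\alpha$ and $\beta$
together with $\alpha(x)=\beta(x)$.

Now take $Q=Q_0$. If $x$ is infinite, both sides of every rule have the value
$\beta(x)$. Let $x$ be finite. The rules~(\ref{eq:glue}) become
$\alpha(x0)=\alpha(x)$, $\beta(xg)=\beta(x)$, and
$\beta(xi)=\alpha(x(i{+}1))$. The first two hold by definition. The third holds
because $\nu$ is atomless and no word lies strictly between $xig^\omega$ and
$x(i{+}1)0^\omega$. In each remaining rule, both sides have second component
$x$. For all $y,z\in\Gamma^\infty$, one side of a rule in~(\ref{eq:left})
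belongs to $Q_0$ iff the other does, and neither side of a rule
in~(\ref{eq:right}) belongs to $Q_0$.
\endproof

\subsection*{The incompleteness theorem}

For $\Gamma=\{0,1\}$, the set $E_{\mathfrak I}$ consists of nine identities
over eight variables, and $A$ has five elements.

\begin{theorem}\label{thm:incomplete}
The identity $\s L(\eps)\equiv\s R(\eps)$ holds in every finite semigroup that
satisfies $E_{\mathfrak I}$, and is not derivable from $E_{\mathfrak I}$.
Hence EML is incomplete for the MES
$(\Set,\Stone,\mathbb T,E_{\mathfrak I})$.
\end{theorem}
\proof
The identity is valid by Lemma~\ref{lem:valid} and
Proposition~\ref{prop:models}. For the uniform measure $\nu$, the model
$F_{\nu,Q_0}$ takes the value $0$ at $\s L(\eps)$ and the value $1$ at
$\s R(\eps)$. By Theorem~\ref{thm:transfer}, the identity is not derivable.
\endproof

\begin{corollary}
The free pro-$\U$ algebra on five generators has a fully invariant closed
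congruence whose quotient is not profinite.
\end{corollary}
\proof
Take $\theta_A$ for $E_{\mathfrak I}$. The classes of $\s L(\eps)$ and
$\s R(\eps)$ are distinct. Every finite continuous quotient of $TA/\theta_A$
satisfies $E_{\mathfrak I}$, and so identifies them.
\endproof

\section{The complexity of derivability}
\label{sec:complexity}

We now extend the interval system by a machine that contracts selected
subintervals. Derivations are then able to carry out the Cantor-Bendixson
analysis of what remains, and no more.

\subsection*{Trees and machines}

A \emph{tree} is a prefix-closed set $\Lambda\subseteq\{0,1\}^*$. A \emph{path}
of $\Lambda$ is an infinite word all of whose finite prefixes lie in $\Lambda$.

Let $\Lambda$ be decidable in deterministic linear space. We use a
deterministic linear bounded automaton for its complement, presented as a
machine with two stacks. A configuration is a triple $(\s P,y,z)$, with $\s P$
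one of finitely many states and $y,z\in\Gamma^*$; the tape consists of $y$
followed by the reversal of $z$. The state and the last letters of the two
stacks, or their absence, determine at most one instruction. This removes those
last letters, appends the same total number of letters to the two stacks, and
changes the state.

Taking $\Gamma\supseteq\{0,1\}$ large enough, we may choose such a machine with
two distinguished states $\s P_0$ and $\s P_1$ so that:
\begin{itemize}
\item
no instruction applies in the state $\s P_1$; and
\item
for $w\in\Gamma^*$, the run from $(\s P_0,w,\eps)$ visits $\s P_1$ iff
$w\notin\Lambda$, in which case it ends at $(\s P_1,\eps,0^{|w|})$.
\end{itemize}
The machine first checks whether its input is binary, and overwrites its tape
with zeros before entering $\s P_1$. We identify the states with distinct words
of $\Gamma^*$ other than $\s L,\s R,\s C,\s D$.

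\begin{definition}
The stack system $\mathfrak I_\Lambda$ consists of the rules of $\mathfrak I$,
the two rules
\begin{equation}\label{eq:ends}
\s L(x)\equiv\s P_0(x,x,\eps)\qquad\qquad
\s P_1(x,\eps,z)\equiv\s C(x,z)\enspace,
\end{equation}
and, for each instruction, the rule
\begin{equation}\label{eq:step}
\s P(x,ya,zb)\equiv\s P'(x,ya',zb')\enspace.
\end{equation}
Here the instruction passes from $\s P$ to $\s P'$ and replaces the last
letters $a,b$ by the words $a',b'$. If it applies to an empty first stack, then
$y$ and $a$ are both replaced by $\eps$ in~(\ref{eq:step}); likewise for the
second stack. We write $E_\Lambda$ for the translation of
$\mathfrak I_\Lambda$.
\end{definition}

\begin{theorem}\label{thm:countable}
For $w\in\Gamma^*$, the following are equivalent.
\begin{enumerate}
\item\label{count:1}
$E_\Lambda\vdash\s L(w)\equiv\s R(w)$.
\item\label{count:2}
At most countably many paths of $\Lambda$ begin with $w$.
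\end{enumerate}
\end{theorem}
\proof
(\ref{count:1}) $\Rightarrow$ (\ref{count:2}).
Suppose that the closed set of paths beginning with $w$ is uncountable. It then
contains a Cantor set, and so carries an atomless probability measure $\nu$.
Let $Q$ consist of $Q_0$ and all quadruples $\s P(x,y,z)$ of finite words such
that $\s P$ is a state, $|y|+|z|=|x|$, and the run from $(\s P,y,z)$ never
visits $\s P_1$. This set is thin.

We check that $F_{\nu,Q}$ is a model of $\mathfrak I_\Lambda$. It is continuous
and satisfies $\mathfrak I$ by Lemma~\ref{lem:model}, since the new quadruples
have new names. For the other rules we may again assume that $x$ is finite. One
side of~(\ref{eq:step}) lies in $Q$ iff the other does. Indeed, if a variable
of the rule has an infinite value then neither does; and a step of the
deterministic machine preserves both the total length of the stacks and the
property of never visiting $\s P_1$. Neither side of the second rule
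in~(\ref{eq:ends}) lies in $Q$. Both sides of the first lie in $Q$ if
$x\in\Lambda$. If $x\notin\Lambda$, then $\nu(x\Gamma^\omega)=0$, so
$\alpha(x)=\beta(x)$ and the rule holds as well.

The values of this model at $\s L(w)$ and $\s R(w)$ differ by
$\nu(w\Gamma^\omega)=1$. By Theorem~\ref{thm:transfer}, (\ref{count:1}) fails.

(\ref{count:2}) $\Rightarrow$ (\ref{count:1}).
Write $\sim$ for the relation $\theta_A$ associated to $E_\Lambda$, and call
$v\in\Gamma^*$ \emph{separated} if $\s L(v)\not\sim\s R(v)$. If
$v\notin\Lambda$, the run of the machine gives
\[
\s L(v)\sim\s P_0(v,v,\eps)\sim\s P_1(v,\eps,0^{|v|})
\sim\s C(v,0^{|v|})\sim\s R(v)\enspace.
\]
So separated words belong to $\Lambda$. By~(\ref{eq:glue}), every separated $v$
has a separated child $vi$; and if it has only one, then $\s L(v)\sim\s L(vi)$
and $\s R(v)\sim\s R(vi)$.

We claim that every separated $v$ has two incomparable separated extensions. If
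not, there is an infinite sequence that starts at $v$ and in which each word is
followed by its only separated child. For large $n$, let $v_n$ be the member of
length $n!$. By~(\ref{eq:counters}),
\[
\s L(v)\sim\s L(v_n)\sim\s D(v_n,\eps,0^{n!})
\qquad\text{and}\qquad
\s R(v)\sim\s R(v_n)\sim\s D(v_n,\eps,0^{2\cdot n!})\enspace.
\]
The periodicity~(\ref{eq:periodic}) holds for every homomorphism from $A^+$ to
a finite semigroup. So each such homomorphism identifies
$\s D(v_n,\eps,0^{n!})$ and $\s D(v_n,\eps,0^{2\cdot n!})$ for all large $n$.
As $TA$ is compact and metrizable, the two sequences converge along a
subsequence to the same point. Since $\sim$ is closed, this point is related to
both $\s L(v)$ and $\s R(v)$. This contradicts the assumption on $v$ and proves
the claim.

If $w$ is separated, iterating the claim yields continuum many paths of
$\Lambda$ that begin with $w$. So~(\ref{count:2}) implies $\s L(w)\sim\s R(w)$,
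which is~(\ref{count:1}) by Proposition~\ref{prop:eml}.
\endproof

\subsection*{Analytical complexity}

The complexity of countability for closed sets is classical,
see~\cite{Kreisel1959}. We include the short reduction that we need. The
standard facts on $\Pi^1_1$ sets used below can be found in~\cite{Sacks1990}.

\begin{theorem}\label{thm:complexity}
There is a tree $\Lambda$, decidable in linear space, such that
\[
\setof{e\in\mathbb N\ \mid\ E_\Lambda\vdash\s L(0^e1)\equiv\s R(0^e1)}
\]
is $\Pi^1_1$-complete. Each of the identities $\s L(0^e1)\equiv\s R(0^e1)$
holds in every finite semigroup that satisfies $E_\Lambda$.
\end{theorem}
\proof
By Kleene's normal form theorem, there is a uniformly decidable sequence of
nonempty prefix-closed sets $S_e\subseteq\mathbb N^*$ such that the set of $e$
for which $S_e$ has no infinite branch is $\Pi^1_1$-complete. Let $\Lambda'$ be
the decidable tree of all prefixes of the words
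\[
0^e1\;0^{n_1}1b_1\;\cdots\;0^{n_k}1b_k\;0^n
\]
with $(n_1,\ldots,n_k)\in S_e$, $b_1,\ldots,b_k\in\{0,1\}$, and
$n\in\mathbb N$. If $S_e$ has no infinite branch, then every path beginning
with $0^e1$ is eventually zero, so there are countably many. If $S_e$ has an
infinite branch, the free choice of the $b_j$ gives uncountably many.

Fix a Turing machine deciding $\Lambda'$. Let $\Lambda$ consist of the binary
words $w$ no prefix of which is rejected by it within $|w|$ steps. This is a
tree, it is decidable in linear space, and it has the same paths as $\Lambda'$.
Now apply Theorem~\ref{thm:countable} and Lemma~\ref{lem:valid}.
\endproof

This completes the proof of Theorem~\ref{thm:main}. We add the matching upper
bound.

\begin{proposition}
Suppose that membership in $\U$ is decidable.
\begin{enumerate}
\item
Validity of an identity with respect to a finite set of identities is a
$\Pi^0_1$ relation, and derivability is a $\Pi^1_1$-complete relation.
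\item
For the set $E_\Lambda$ of Theorem~\ref{thm:complexity}, no stage
$\theta_A^\gamma$ with $\gamma$ a computable ordinal contains all the derivable
identities of arity $A$.
\end{enumerate}
\end{proposition}
\proof
Validity is $\Pi^0_1$ because one can search for a finite countermodel.

Consider a finite set $E$ of identities and any finite arity $A$. Let
$h_n:TA\to M_n$ be the quotient by the intersection of the kernels of all
continuous homomorphisms to members of $\U$ with at most $n$ elements. The
$M_n$ form a computable inverse system of finite algebras with limit $TA$.
Represent a closed relation $D$ on $TA$ by the countable set
\[
D^\circ=\setof{(n,h_n(u),h_n(v))\mid n\geq1,\ (u,v)\in D}\enspace.
\]
Then $(u,v)\in D$ iff $(n,h_n(u),h_n(v))\in D^\circ$ for all $n$.

The set $(\theta_A^0)^\circ$ is decidable, by inspecting the instances of $E$
in each $M_n$. At limit ordinals, $(\theta_A^\gamma)^\circ$ is the union of the
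preceding sets. By compactness, $(n,a,b)\in(\theta_A^{\gamma+1})^\circ$ iff
there is a $k$ with the following property: for every $j\geq n$ there are
$a_0,\ldots,a_k\in M_j$, with $a_0$ and $a_k$ projecting to $a$ and $b$, such
that $(j,a_i,a_{i+1})\in(\theta_A^\gamma)^\circ$ for all $i<k$.

Thus the sets $(\theta_A^\gamma)^\circ$ are the stages of a positive
arithmetical inductive definition, given uniformly in $E$ and $A$. The least
fixed point of such a definition is $\Pi^1_1$, and its stages at computable
ordinals are hyperarithmetical. Both assertions now follow from
Theorem~\ref{thm:complexity}, as a $\Pi^1_1$-complete set is not
hyperarithmetical.
\endproof

\section{Completeness}
\label{sec:completeness}

We give a rule whose addition makes EML complete, and then a general case in
which no addition is needed. In this section $\U$ is again an arbitrary
pseudovariety, $E$ is any set of pseudoidentities, and $A$ is any Stone space.

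\subsection*{Double dualization}

Let $\two$ be the two-element field. The double-dualization monad
of~\cite[Section~3]{Fiore2013} at the Stone space $\two$ sends a space $Y$ to
the compact vector space
\[
KY=\two^{\Stone(Y,\two)}\enspace.
\]
Its unit sends $y\in Y$ to the evaluation map $\delta_y$. We consider the rule
\[
\s{Sum}\ \
\frac{u_i\equiv v_i:1\to TA\quad(i\in I)}{u\equiv v:1\to TA}
\]
with the side condition that $\delta_u+\delta_v$ lies in the closed linear span
of the vectors $\delta_{u_i}+\delta_{v_i}$ in $K(TA)$.

A chain of equations gives a telescoping sum, so this rule includes
transitivity. It also applies to longer and longer chains with smaller and
smaller gaps, such as those arising from~(\ref{eq:glue})
and~(\ref{eq:counters}), because the gaps contribute nothing in the limit. The
following theorem is a linear dual of the criterion of separation by saturated
clopen sets in~\cite[Section~3.8]{Almeida1995}
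and~\cite[Section~3]{AK2018}.

\begin{theorem}\label{thm:sum}
For $u,v\in TA$, the following are equivalent.
\begin{enumerate}
\item\label{sum:1}
The equation $u\equiv v$ is valid.
\item\label{sum:2}
It follows from the instances of $E$ by one application of $\s{Sum}$.
\item\label{sum:3}
It is derivable in EML extended by $\s{Sum}$.
\end{enumerate}
The extended calculus is sound and complete for equations of every coarity.
\end{theorem}
\proof
(\ref{sum:1}) $\Rightarrow$ (\ref{sum:2}).
Let $V$ be the span of the vectors $\delta_a+\delta_b$ for $(a,b)$ an instance,
and suppose that $\delta_u+\delta_v$ is not in the closure of $V$. Its
projection to some finite set of coordinates then lies outside the projection
of $V$. By linear algebra, a sum of these coordinates vanishes on $V$ but not
on $\delta_u+\delta_v$. This gives a continuous map $\chi:TA\to\two$ with
$\chi(u)\neq\chi(v)$ and with $\chi(a)=\chi(b)$ for every instance $(a,b)$.

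Identify $a,b\in TA$ whenever $\chi(c(a))=\chi(c(b))$ for all contexts $c$.
This is a congruence. Since $\chi$ factors through a continuous homomorphism
onto a member of $\U$, the quotient belongs to $\U$ and the quotient map is
continuous. The quotient satisfies $E$, because assignments lift to $TA$ and
$\chi$ respects all instances. It separates $u$ and $v$, so~(\ref{sum:1})
fails.

(\ref{sum:2}) $\Rightarrow$ (\ref{sum:3}).
Instances are derivable by Proposition~\ref{prop:eml}.

(\ref{sum:3}) $\Rightarrow$ (\ref{sum:1}).
Each rule of EML preserves validity~\cite[Section~7]{Fiore2013}. Suppose that
the premises of $\s{Sum}$ are valid, and let $h$ be a continuous homomorphism
from $TA$ to a finite model. Let $\chi$ be the characteristic function of
$h^{-1}(h(u))$. The coordinate $\chi$ vanishes on every
$\delta_{u_i}+\delta_{v_i}$, and hence on their closed span. So
$\chi(v)=\chi(u)=1$, that is, $h(u)=h(v)$.

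This also proves soundness for every coarity. Completeness for a coarity $C$
follows by applying $\s{Local}$ to the points of $C$.
\endproof

\subsection*{Locally finite pseudovarieties}

In~\cite[Section~5]{AK2018}, completeness is proved when $E$ \emph{derives} a
set of identities defining a locally finite variety. For semigroups and
monoids, we replace this hypothesis by one on the finite models alone.

We use the following standard facts on compact Hausdorff monoids,
see~\cite{HofmannMostert1966} and~\cite{RhodesSteinberg2009}. The classes of
Green's relations are closed. If $ab$ is $\mathcal J$-equivalent to $b$, then
it is $\mathcal L$-equivalent to $b$, and dually. Each $\mathcal H$-class $H$
is homeomorphic to its Sch\"utzenberger group, which is a continuous Hausdorff
quotient of the closed submonoid $\setof{t\mid Ht\subseteq H}$. Every compact
monoid $P$ has an idempotent $e$ such that $ePe$ is a compact group. Finally, a
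totally disconnected compact monoid is profinite~\cite{Numakura1957}.

\begin{lemma}\label{lem:bounded}
Let $S$ be a continuous Hausdorff quotient of a finitely generated profinite
monoid. If the finite continuous quotients of $S$ have bounded size, then $S$
is finite.
\end{lemma}
\proof
We first note that the $\mathcal H$-classes of $S$ are totally disconnected.
Indeed, each Sch\"utzenberger group of $S$ is a continuous quotient of a
profinite monoid $P$. It is then also a quotient of a profinite group $ePe$,
and so is profinite.

Let $G$ be a finite set generating a dense submonoid of $S$. Among the clopen
ideals $I$, possibly empty, whose complement $N$ is finite, choose one with $N$
as large as possible. This can be done because $S$ itself is such an ideal and
the Rees quotients $S/I$ have bounded size. We assume that $I$ is nonempty and
derive a contradiction.

Put $Y=I\cap(\{1\}\cup NG\cup GN)$, a finite set. If a product of generators
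lies in $I$, then its shortest suffix in $I$ and its shortest prefix in $I$
have their values in $Y$. Such products are dense in the open set $I$, so
$I=SY=YS$. Let $J$ be a $\mathcal J$-class that is maximal among those meeting
$Y$. It is then maximal in $I$, and $I'=I\setminus J$ is an open ideal. Every
element of $J$ is $\mathcal L$-equivalent to an element of $Y$, and
$\mathcal R$-equivalent to an element of $Y$. So $J$ consists of finitely many
$\mathcal L$-classes and finitely many $\mathcal H$-classes. In particular, it
is totally disconnected.

We show that $I'$ is closed. For $a\in G$, let
$Z_a=\setof{z\in N\cup J\mid za\in I'}$. Whether $za\in I'$ depends only on the
$\mathcal L$-class of $z$. So $Z_a$ is the union of a finite set and finitely
many $\mathcal L$-classes, and is closed. We have $1\notin I'$, since if
$1\in I$ then $1\in J$. Taking shortest prefixes in $I'$, we see that the
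closed subset $\bigcup_{a\in G}Z_a\,a\,S$ of $I'$ contains every product of
generators that lies in $I'$. These products are dense in the open set $I'$, so
the subset is all of $I'$.

By the choice of $I$, the class $J$ is infinite. The Rees quotient $S/I'$,
taken to be $S$ if $I'$ is empty, is thus an infinite totally disconnected
compact monoid. Being profinite, it has arbitrarily large finite continuous
quotients. This contradicts the hypothesis.
\endproof

\begin{theorem}
Let $\U$ be a pseudovariety of semigroups or of monoids, and let $A$ be finite.
If the $A$-generated finite models of $E$ have bounded size, then every valid
equation of arity $A$ is derivable in EML. In particular, if $E$ defines a
locally finite pseudovariety, then every valid pseudoidentity is derivable.
\end{theorem}
\proof
The finite continuous quotients of $TA/\theta_A$ are $A$-generated finite
models of $E$. Lemma~\ref{lem:bounded}, applied after adjoining an isolated
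identity in the semigroup case, shows that $TA/\theta_A$ is finite. It is
therefore itself a finite model of $E$, and its quotient map identifies the two
sides of every valid equation of arity $A$. Apply Proposition~\ref{prop:eml}.
\endproof

\refs

\bibitem[Albert, Baldinger and Rhodes~(1992)]{ABR1992}
D.\,Albert, R.\,Baldinger and J.\,Rhodes.
\newblock Undecidability of the identity problem for finite semigroups.
\newblock \emph{Journal of Symbolic Logic}, 57:179--192, 1992.

\bibitem[Almeida~(1995)]{Almeida1995}
J.\,Almeida.
\newblock \emph{Finite semigroups and universal algebra}.
\newblock World Scientific, 1995.

\bibitem[Almeida and Kl\'{\i}ma~(2018)]{AK2018}
J.\,Almeida and O.\,Kl\'{\i}ma.
\newblock Towards a pseudoequational proof theory.
\newblock \emph{Portugaliae Mathematica}, 75:79--119, 2018.
\newblock arXiv:1708.09681.

\bibitem[Almeida and Kl\'{\i}ma~(2020)]{AK2020}
J.\,Almeida and O.\,Kl\'{\i}ma.
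\newblock Profinite congruences and unary algebras.
\newblock arXiv:2003.00509, 2020.

\bibitem[Birkhoff~(1935)]{Birkhoff1935}
G.\,Birkhoff.
\newblock On the structure of abstract algebras.
\newblock \emph{Proceedings of the Cambridge Philosophical Society},
31:433--454, 1935.

\bibitem[Chen, Ad\'amek, Milius and Urbat~(2016)]{CAMU2016}
L.-T.\,Chen, J.\,Ad\'amek, S.\,Milius and H.\,Urbat.
\newblock Profinite monads, profinite equations, and Reiterman's theorem.
\newblock In \emph{FoSSaCS 2016}, volume 9634 of Lecture Notes in Computer
Science, pages~531--547. Springer, 2016.

\bibitem[Eilenberg~(1976)]{Eilenberg1976}
S.\,Eilenberg.
\newblock \emph{Automata, languages, and machines}, volume~B.
\newblock Academic Press, 1976.

\bibitem[Fici and Shallit~(2022)]{FiciShallit2022}
G.\,Fici and J.\,Shallit.
\newblock Properties of a class of Toeplitz words.
\newblock \emph{Theoretical Computer Science}, 922:1--12, 2022.

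\bibitem[Fiore~(2013)]{Fiore2013}
M.\,Fiore.
\newblock An equational metalogic for monadic equational systems.
\newblock arXiv:1309.4821, 2013.

\bibitem[Fiore and Hur~(2010)]{FioreHur2010}
M.\,Fiore and C.-K.\,Hur.
\newblock Second-order equational logic.
\newblock In \emph{CSL 2010}, volume 6247 of Lecture Notes in Computer
Science, pages~320--335. Springer, 2010.

\bibitem[Fiore and Hur~(2011)]{FioreHur2011}
M.\,Fiore and C.-K.\,Hur.
\newblock On the mathematical synthesis of equational logics.
\newblock \emph{Logical Methods in Computer Science}, 7(3:12), 2011.

\bibitem[Freyd~(2008)]{Freyd2008}
P.\,Freyd.
\newblock Algebraic real analysis.
\newblock \emph{Theory and Applications of Categories}, 20:215--306, 2008.

\bibitem[Gehrke~(2016)]{Gehrke2016}
M.\,Gehrke.
\newblock Stone duality, topological algebra, and recognition.
\newblock \emph{Journal of Pure and Applied Algebra}, 220:2711--2747, 2016.

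\bibitem[Hofmann and Mostert~(1966)]{HofmannMostert1966}
K.\,H.\,Hofmann and P.\,S.\,Mostert.
\newblock \emph{Elements of compact semigroups}.
\newblock Charles E.\ Merrill, 1966.

\bibitem[Kharlampovich and Sapir~(1995)]{KS1995}
O.\,Kharlampovich and M.\,Sapir.
\newblock Algorithmic problems in varieties.
\newblock \emph{International Journal of Algebra and Computation},
5:379--602, 1995.

\bibitem[Kreisel~(1959)]{Kreisel1959}
G.\,Kreisel.
\newblock Analysis of the Cantor-Bendixson theorem by means of the analytic
hierarchy.
\newblock \emph{Bulletin de l'Acad\'emie Polonaise des Sciences},
7:621--626, 1959.

\bibitem[Milius and Urbat~(2019)]{MiliusUrbat2019}
S.\,Milius and H.\,Urbat.
\newblock Equational axiomatization of algebras with structure.
\newblock In \emph{FoSSaCS 2019}, volume 11425 of Lecture Notes in Computer
Science, pages~400--417. Springer, 2019.

\bibitem[Murski\u{\i}~(1968)]{Murskii1968}
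V.\,L.\,Murski\u{\i}.
\newblock Examples of varieties of semigroups.
\newblock \emph{Matematicheskie Zametki}, 3:663--670, 1968.

\bibitem[Numakura~(1957)]{Numakura1957}
K.\,Numakura.
\newblock Theorems on compact totally disconnected semigroups and lattices.
\newblock \emph{Proceedings of the American Mathematical Society},
8:623--626, 1957.

\bibitem[Reiterman~(1982)]{Reiterman1982}
J.\,Reiterman.
\newblock The Birkhoff theorem for finite algebras.
\newblock \emph{Algebra Universalis}, 14:1--10, 1982.

\bibitem[Rhodes and Steinberg~(2009)]{RhodesSteinberg2009}
J.\,Rhodes and B.\,Steinberg.
\newblock \emph{The q-theory of finite semigroups}.
\newblock Springer, 2009.

\bibitem[Sacks~(1990)]{Sacks1990}
G.\,E.\,Sacks.
\newblock \emph{Higher recursion theory}.
\newblock Springer, 1990.

\endrefs

\end{document}
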